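\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\tw}{\mathrm{tw}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\FO}{\mathsf{FO}}
\newcommand{\MSO}{\mathsf{MSO}}
\newcommand{\Ctwo}{\mathsf{C}^2}
\newcommand{\NEXP}{\mathsf{NEXPTIME}}
\newcommand{\coNEXP}{\mathsf{coNEXPTIME}}

\title{The Treewidth Boundedness Problem for the Classical Fragments of First Order Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The treewidth boundedness problem asks whether the finite models of a given sentence have bounded treewidth. We determine its decidability for every class of relational first order sentences specified by quantifier prefixes, a bound on the arity, and the presence or absence of equality. The frontier is not that of finite satisfiability: the problem is undecidable for universal Horn sentences with four variables, and for universal sentences over a single ternary relation. It is decidable for three universal quantifiers and for two-variable logic with counting, and it is $\coNEXP$-complete for $\exists^*\forall^*$ sentences over binary signatures. Thus the treewidth dichotomy of Lozin and Razgon has an effective counterpart for all binary structures, and none for ternary structures.
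\end{abstract}

\section{Introduction}

Treewidth measures the size of the separators needed to take a graph apart. Forests have treewidth at most one and cycles have treewidth two, whereas cliques and square grids have unbounded treewidth. By the grid theorem \cite{RS86}, a large grid minor is the only possible cause of large treewidth.

The notion extends to relational structures through their Gaifman graphs, and it delimits what can be decided in monadic second order logic ($\MSO$). A definable class of bounded treewidth has a decidable $\MSO$ theory \cite{Cou90}. A class of graphs of unbounded treewidth never has one, if sets of edges can be quantified \cite{See91}.

One would therefore like to test whether all models of a specification have small treewidth. Bozga, Bueri, Iosif and Zuleger \cite{BBIZ} call this the \emph{treewidth boundedness problem}. They decide it for a separation logic with inductive definitions and prove it undecidable for first order logic ($\FO$). Their reduction uses a quantifier pattern for which finite satisfiability is already undecidable. It says nothing about the decidable fragments of $\FO$, in which such specifications are usually written.

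This paper locates the frontier inside $\FO$. Consider a class of prenex relational sentences, given by a set of prefixes, a bound on the arity, and the presence or absence of equality. We prove that treewidth boundedness is undecidable for this class if and only if one of its prefixes contains, as a scattered subword, a prefix from the matching cell of Table~\ref{tab} (Theorem~\ref{thm:main}).

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\toprule
 & arity $1$ & arity $2$ & arity $3$ or more\\
\midrule
without equality & none & $\forall\exists\forall,\ \forall\forall\forall\exists$ & $\forall\exists\forall,\ \forall\forall\forall\exists$\\
with equality & none & $\forall\exists\forall,\ \forall\forall\exists$ & $\forall\exists\forall,\ \forall\forall\exists,\ \forall\forall\forall\forall$\\
\bottomrule
\end{tabular}
\caption{The minimal prefixes for which treewidth boundedness is undecidable}\label{tab}
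\end{table}

All entries but one are inherited from finite satisfiability. The exception, $\forall\forall\forall\forall$, is our main negative result (Theorem~\ref{thm:undec}). Universal sentences define exactly the classes with finitely many forbidden induced substructures. Hence no algorithm decides whether such a class has bounded treewidth, even over a single ternary relation. The problem is also undecidable for Horn clauses with four variables, that is, for Datalog rules together with equality and denial constraints.

The main positive result concerns binary signatures, which describe directed graphs with colored vertices and edges. There we characterize the finitely defined classes of unbounded treewidth by two kinds of finite obstructions, and show that their treewidth always grows linearly (Theorem~\ref{thm:char}). This yields the exact complexity of the problem for $\exists^*\forall^*$ sentences (Theorem~\ref{thm:complexity}), and its decidability for two-variable logic with counting (Theorem~\ref{thm:c2}).

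\subsection{Related work}

Besides \cite{BBIZ}, the closest result is the dichotomy of Lozin and Razgon \cite{LR22}. A class of undirected graphs with finitely many forbidden induced subgraphs has bounded treewidth iff it excludes a clique, a biclique, a forest of paths and subdivided claws, and the line graph of such a forest. This criterion fails once edges have directions. Our criterion for binary structures is derived from a theorem of Abrishami, Alecu, Chudnovsky, Hajebi and Spirkl \cite{ABCHS}. Like \cite{LR22,ABCHS}, it follows the strategy of Wei{\ss}auer \cite{Wei19} of finding distant vertices that are joined by many paths.

Our reduction starts from Kari's theorem on tilings of the hyperbolic plane \cite{Kar07}. The Gaifman graphs of its intended models resemble the layered wheels of Sintiari and Trotignon \cite{ST21}. The principle that a long path can force a large tiled region also underlies the undecidability of the infinite ribbon problem \cite{AKKRS}. Tilings were used by Braunfeld \cite{Bra19} to prove that another property of finitely defined classes, joint embedding, is undecidable.

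The classification of prefix classes for satisfiability is presented in \cite{BGG}. For two-variable logic, we use star types and exchanges of binary types as in \cite{PH05}, and the semilinearity theorem of Kopczy\'nski and Tan \cite{KT15}.

\subsection{Motivating examples}

The sentence $\forall x\forall y\forall z\,.\,E(x,y)\wedge E(x,z)\to y=z$ states that $E$ is a partial function. Each connected component of a model has at most one cycle, so the treewidth is at most two. Yet every forest, directed towards its roots, is a model, whereas a finitely defined class of undirected graphs that contains all forests has unbounded treewidth. What is missing here is a connected model with two independent cycles. We shall see that such a model can be unfolded into models of large treewidth, provided that its cycles are long and that it can be repeated.

The usual route to undecidability is to describe tiled grids. A universal sentence can state that the two ways around a square lead to the same corner, but not that this corner exists. Its models are closed under deletion of elements, and deletions turn a grid into a subdivided wall. The wall has large treewidth, but it has no square on which a tiling constraint could be checked.

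A ternary relation can make such deletions impossible. Take a complete binary tree and link any two consecutive nodes $x,y$ of a level by a triple $(x,v,y)$, where $v$ is their lowest common ancestor. Deleting $v$ now cuts every level below $v$. A long horizontal path can thus only occur together with the part of the tree above it. This part is a piece of the hyperbolic plane, on which tiling constraints can be checked. If the tiles do not tile that plane, all horizontal paths are short. The difficulty is to choose the axioms so that every model with short horizontal paths, intended or not, has small treewidth.

\section{First Order Fragments and Universal Classes}

This section fixes the notation and states the problem.

\subsection{Structures and treewidth}

A \emph{signature} is a finite set of relation symbols of positive arities. Its \emph{arity} is the largest of these, and it is \emph{binary} if its arity is at most two. All structures are finite and all substructures are induced. We write $k\cdot A$ for the disjoint union of $k$ copies of $A$. The \emph{type} of a tuple of elements is the set of atomic formul{\ae} that it satisfies.

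The \emph{Gaifman graph} $G(A)$ joins two distinct elements of $A$ iff they occur together in a tuple of some relation. Adjacency, connectivity and minors of $A$ refer to this graph. A \emph{tree decomposition} of a graph labels the nodes of a tree with sets of vertices, called bags, so that each edge lies in a bag and the bags containing a given vertex form a nonempty subtree. Its width is the largest size of a bag minus one. The \emph{treewidth} $\tw(A)$ is the least width of a tree decomposition of $G(A)$. A class of structures is \emph{bounded} if its members have bounded treewidth, and \emph{unbounded} otherwise.

\subsection{Prefix classes}

A sentence is always given together with its signature, and $\Mod(\phi)$ is the class of its nonempty finite models. Let $\Pi\subseteq\{\exists,\forall\}^*$ and $r\in\{1,2,\ldots,\infty\}$. We denote by $\FO_=[\Pi,r]$ the class of prenex sentences with prefix in $\Pi$ and signature of arity at most $r$. Its subclass of sentences without equality is $\FO[\Pi,r]$. We rely on the following classical results.

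\begin{thm}[\cite{BGG,Gol84}]\label{thm:classical}
Finite satisfiability is decidable for $\FO_=[\exists^*\forall^*,\infty]$, $\FO_=[\exists^*\forall\exists^*,\infty]$ and $\FO[\exists^*\forall\forall\exists^*,\infty]$. It is undecidable for $\FO[\forall\exists\forall,2]$, $\FO[\forall\forall\forall\exists,2]$ and $\FO_=[\forall\forall\exists,2]$.
\end{thm}

\subsection{Universal classes}

\begin{defi}
A class $\cC$ of structures is \emph{$k$-universal} if a structure belongs to $\cC$ exactly when all its substructures with at most $k$ elements do. The empty structure is allowed here. Such a class is given by the list of its members with at most $k$ elements.
\end{defi}

These are the classes defined by sentences with prefix $\forall^k$. Leading existential quantifiers can be removed at little cost.

\begin{lem}\label{lem:constants}
Given $\phi=\exists x_1\ldots\exists x_m\forall y_1\ldots\forall y_k\,.\,\psi$ in $\FO_=[\exists^*\forall^*,r]$, one can compute finitely many $k$-universal classes of arity at most $r$, such that $\Mod(\phi)$ is bounded iff each of them is.
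\end{lem}
\begin{proof}
Fix a structure $C$ and an $m$-tuple $\bar c$ that lists its elements, possibly with repetitions. An extension $A$ of $C$ is described by a structure $A^-$ on $A\setminus C$. It has one relation for each symbol $Q$ and each way of filling some, but not all, of the places of $Q$ with elements of $C$. Let $\cC_{C,\bar c}$ consist of the $A^-$ such that $A\models\forall\bar y\,.\,\psi(\bar c,\bar y)$. This class is $k$-universal. Since $G(A^-)=G(A)-C$, we have $\tw(A^-)\le\tw(A)\le\tw(A^-)+m$. Up to isomorphism, there are finitely many pairs $(C,\bar c)$.
\end{proof}

\subsection{The treewidth boundedness problem}

\begin{defi}
The \emph{treewidth boundedness problem} for a class of sentences asks whether $\Mod(\phi)$ is bounded, for a given sentence $\phi$ of that class.
\end{defi}

For universal sentences, the positive instances can always be recognized.

\begin{lem}\label{lem:re}
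Given a $k$-universal class $\cC$ and $g\ge2$, one can decide whether some member of $\cC$ has the $g\times g$ grid as a minor. Hence boundedness of universal classes is recursively enumerable, and a bound can be computed whenever one exists.
\end{lem}
\begin{proof}
See Appendix~\ref{app:re}.
\end{proof}

\section{Universal Sentences over Ternary Signatures}

This section proves that the problem is undecidable for four universal quantifiers. We give a fixed universal theory whose models satisfy a dichotomy: they contain a large piece of the hyperbolic plane (Lemma~\ref{lem:long}) or have small treewidth (Lemma~\ref{lem:short}).

\subsection{Hyperbolic tilings}

Let $W_n$ be the set of binary words of length at most $n$. We say that $v10^i$ \emph{follows} $v01^i$, for every word $v$ and $i\ge0$. A \emph{tile system} consists of a finite set $T$ and relations $H,V_0,V_1\subseteq T\times T$. A \emph{tiling of height $n$} is a map $\tau:W_n\to T$ such that $(\tau(u),\tau(u'))\in H$ whenever $u'$ follows $u$, and $(\tau(u),\tau(ub))\in V_b$ whenever $ub\in W_n$.

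\begin{thm}[Kari \cite{Kar07}; see also \cite{ABM}]\label{thm:kari}
It is undecidable whether a given tile system has tilings of all heights.
\end{thm}

Kari's theorem is stated for the graph on $\mathbb Z^2$ in which $(i,j)$ has the right neighbor $(i,j+1)$ and the children $(i+1,2j)$ and $(i+1,2j+1)$. Each $W_n$ embeds into this graph, and each finite part of the graph embeds into some $W_n$. The two formulations are thus equivalent, by compactness.

\subsection{The axioms}

We view a word as a dyadic interval, and also as the midpoint of that interval. The unary symbols $S_0,S_1$ tell whether an interval is a left or a right half. The binary symbols $L,R$ give its endpoints. The atom $N(x,v,y)$ says that $y$ follows $x$ and that they meet at $v$. An auxiliary ternary symbol $D$ keeps the number of variables down to four. Let $\Gamma$ be the universal closure of the following axioms:
\begin{enumerate}[label=(G\arabic*),start=0]
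\item each element satisfies exactly one of $S_0$ and $S_1$;
\item $L$ and $R$ are partial functions;
\item $S_0(x)\wedge R(x,u)\wedge L(x,a)\to L(u,a)$, and $S_1(x)\wedge L(x,u)\wedge R(x,b)\to R(u,b)$;
\item $N(x,v,y)\to R(x,v)\wedge L(y,v)\wedge(S_0(x)\leftrightarrow S_1(y))$;
\item $N(x,v,y)\wedge N(x,v,y')\to y=y'$, and $N(x,v,y)\wedge N(x',v,y)\to x=x'$;
\item $D(a,v,y)\to R(a,v)\wedge L(y,v)\wedge S_0(y)$, and $D(a,v,y)\wedge D(a',v,y)\to a=a'$;
\item $N(x,v,y)\wedge S_0(y)\to(L(x,a)\leftrightarrow D(a,v,y))$;
\item $D(a,v,y)\wedge R(y,b)\to N(a,v,b)$.
\end{enumerate}
Each axiom has at most four variables. Together, (G6) and (G7) imply
\begin{equation}\label{eq:lift}
N(x,v,y)\wedge S_0(y)\wedge L(x,a)\wedge R(y,b)\to N(a,v,b).
\end{equation}

We use functional notation for $L$ and $R$. An element $x$ has \emph{side} $b$ if $S_b(x)$ holds. Its \emph{parent}, which need not exist, is $R(x)$ if its side is $0$ and $L(x)$ otherwise. We call $y$ the \emph{successor} of $x$ if $N(x,v,y)$ holds for some $v$. By (G1), (G3) and (G4), each element has at most one successor and at most one predecessor. A \emph{walk} is a sequence of elements, possibly with repetitions, in which each is the successor of the previous one. Sides alternate along a walk, by (G3).

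\begin{exa}\label{ex:standard}
We make $W_n$ a structure. The word $ub$ has side $b$, and the empty word has side $0$. For all $v$ and $i\ge0$ such that the words involved lie in $W_n$, put
\[
R(v01^i)=v,\qquad L(v10^i)=v,\qquad N(v01^i,v,v10^i),\qquad D(v01^i,v,v10^{i+1}).
\]
Then $L(u0)=L(u)$ and $R(u1)=R(u)$ whenever either side is defined, which gives (G2). The other axioms are read off the definitions. The parent of $ub$ is $u$, and the successor relation is ``follows''. The words of each length form a connected set, and every word $v$ is adjacent to a word $v01^i$ of each greater length. Hence $K_{n+1}$ is a minor of $W_n$, and $\tw(W_n)\ge n$.
\end{exa}

\subsection{Models with long walks}

\begin{defi}
A \emph{cone of height $n$} in a structure $A$ is a map $h:W_n\to A$ such that $h(ub)$ has side $b$ and parent $h(u)$, and $h(u')$ is the successor of $h(u)$ whenever $u'$ follows $u$. Its \emph{root} is the image of the empty word.
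\end{defi}

\begin{lem}\label{lem:long}
If a model of $\Gamma$ has a walk with $3\cdot2^n$ entries, then it has a cone of height $n$.
\end{lem}
\begin{proof}
Consider a walk with $m\ge4$ entries. Drop its first entry if it has side $1$, and its last entry if it has side $0$. This leaves a walk $x_1,\ldots,x_{2q}$ with $2q\ge m-2$, in which $x_1$ has side $0$. Let $u_j$ be such that $N(x_{2j-1},u_j,x_{2j})$. By (G3), $u_j=R(x_{2j-1})=L(x_{2j})$ is the parent of both $x_{2j-1}$ and $x_{2j}$. Applying \eqref{eq:lift} to $x_{2j}$ and $x_{2j+1}$ shows that $u_{j+1}$ is the successor of $u_j$. So $u_1,\ldots,u_q$ is a walk, and $q+2\ge(m+2)/2$.

Starting from $m=3\cdot2^n$, this step can be performed $n$ times and ends with a nonempty walk. Take an entry of the last walk as the root, its two children in the previous walk as the next level, and so on. The $2^i$ entries chosen at level $i$ are consecutive in their walk, so they define a cone.
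\end{proof}

\subsection{Models with short walks}

\begin{lem}\label{lem:short}
If every walk in a model $A$ of $\Gamma$ has at most $m$ entries, then $\tw(A)\le4m+4$.
\end{lem}
\begin{proof}
The successor relation has no cycle. Hence the maximal walks, which we call \emph{rows}, have no repetitions and partition $A$. The \emph{ends} of a row $K=(x_1,\ldots,x_n)$ are the following elements, whenever they exist:
\[
v_0=L(x_1),\qquad v_i=R(x_i)\ \ (1\le i\le n),\qquad v_{-1}=\text{the $a$ such that }D(a,v_0,x_1).
\]
By (G5), $v_{-1}$ is unique. By (G3), $v_i$ exists for $0<i<n$, with $N(x_i,v_i,x_{i+1})$ and $L(x_{i+1})=v_i$. Thus the indices of the ends form an interval $I(K)$. Let $U(K)$ be the set of ends and $B(K)=K\cup U(K)$, so that $|B(K)|\le2m+2$.

\begin{fact}\label{fact:cover}
Every tuple of a relation of $A$ is contained in some $B(K)$.
\end{fact}
\begin{proof}
This is clear except for a tuple $D(a,v,x_i)$, where $x_i\in K$. By (G5), $v=v_{i-1}$ and $x_i$ has side $0$. If $i=1$ then $a=v_{-1}$. Otherwise, (G6) gives $a=L(x_{i-1})=v_{i-2}$.
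\end{proof}

Since sides alternate along $K$, there is one parity class of integers, which we call \emph{parental}, such that $i\in\{1,\ldots,n\}$ is parental iff $x_i$ has side $0$.

\begin{fact}\label{fact:ends}
Let $i,i+1\in I(K)$. If $i$ is parental then $R(v_i)=v_{i+1}$, and otherwise $L(v_{i+1})=v_i$. In the second case, if also $i-1\in I(K)$, then $N(v_{i-1},v_i,v_{i+1})$.
\end{fact}
\begin{proof}
If $i=-1$, then (G5) shows that $x_1$ has side $0$, so that $i$ is parental, and that $R(v_{-1})=v_0$. Let $i\ge0$. Then $L(x_{i+1})=v_i$ and $R(x_{i+1})=v_{i+1}$, and $x_{i+1}$ has side $1$ iff $i$ is parental. The first claim follows from (G2). For the second claim, $D(v_{i-1},v_i,x_{i+1})$ holds by definition if $i=0$, and by (G6) if $i>0$. We conclude by (G7).
\end{proof}

If $I(K)\ne\emptyset$, we define a row $K^+$ as follows. If $|I(K)|=1$, it is the row containing the only end of $K$. If $|I(K)|\ge2$, then by Fact~\ref{fact:ends} the ends with parental indices are consecutive entries of a single row, and $K^+$ is that row.

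\begin{fact}\label{fact:halving}
We have $U(K)\subseteq B(K^+)$. Moreover, of any two distinct elements of $U(K)$, at least one belongs to one of the rows $K^+,K^{++},\ldots$
\end{fact}
\begin{proof}
We can assume that $|I(K)|\ge2$. Choose $c$ such that, for each parental $i\in I(K)$, the end $v_i$ is entry number $c+i/2$ of $K^+$. A non-parental $j\in I(K)$ has a parental neighbor $j\pm1$ in $I(K)$. In both cases, Fact~\ref{fact:ends} shows that $v_j$ is the end of $K^+$ with index $c+(j-1)/2$. This proves the inclusion.

The second claim follows by induction on the distance $d>0$ between the indices of the two ends. If one index is parental, that end belongs to $K^+$. Otherwise $d$ is even, and both elements are ends of $K^+$, with indices at distance $d/2$.
\end{proof}

Consider the directed graph on the rows with arcs $K\to K^+$, and let $C$ be one of its weakly connected components. Out-degrees are at most one. So there is a row $K_C$ such that removing the arc out of $K_C$, if any, turns $C$ into a tree directed towards $K_C$. Let $V_C$ be the union of the rows of $C$, and let $G_C$ be the union of the cliques on the sets $B(K)$, for $K\in C$. By Fact~\ref{fact:cover}, $G(A)$ is a subgraph of the union of the graphs $G_C$.

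Give each node $K$ of the tree the bag $B(K)\cup B(K_C)$. Let $v\in B(K)\setminus B(K_C)$. By Fact~\ref{fact:halving}, $v$ stays in the bags along the path from $K$ to $K_C$ until the row of $v$ is reached, and this must happen before $K_C$. So the bags containing $v$ are connected, and $\tw(G_C)\le4m+3$.

A vertex of $G_C$ outside $V_C$ belongs to some $U(K)$, then to $U(K^+)$, $U(K^{++})$ and so on, hence to $U(K_C)$. By the second claim of Fact~\ref{fact:halving}, there is at most one such vertex. We call it $p_C$.

Finally, consider the directed graph on the components, with an arc $C\to C'$ if $p_C\in V_{C'}$. Its out-degrees are again at most one. Its weakly connected components give disjoint graphs, so we can assume that there is only one. Choose $C_0$ such that removing the arc out of $C_0$ leaves a tree directed towards $C_0$, and delete the vertex $p_{C_0}$ if it exists. List the components so that each $C\ne C_0$ comes after the target of its arc. Then each $G_C$ meets the union of the earlier graphs in at most the vertex $p_C$. Gluing along at most one vertex does not increase treewidth, and restoring $p_{C_0}$ adds at most one. Hence $\tw(A)\le4m+4$.
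\end{proof}

\subsection{The undecidability of the problem}

\begin{thm}\label{thm:undec}
The treewidth boundedness problem is undecidable for:
\begin{enumerate}
\item universal Horn sentences in $\FO_=[\forall\forall\forall\forall,3]$, and
\item universal sentences whose signature consists of a single ternary symbol.
\end{enumerate}
In neither case is the treewidth of the bounded instances bounded by a computable function of the sentence.
\end{thm}
\begin{proof}
(1) Given a tile system, extend $\Gamma$ with a unary symbol for each tile, and with axioms stating that:
\begin{itemize}
\item each element has exactly one tile;
\item the tiles of an element and of its successor are related by $H$;
\item the tiles of the parent of $x$ and of $x$ are related by $V_b$, where $b$ is the side of $x$.
\end{itemize}
The result can be written with prefix $\forall\forall\forall\forall$. A tiling of height $n$ turns $W_n$ into a model of treewidth at least $n$ (Example~\ref{ex:standard}). Conversely, suppose that there is no tiling of height $n$. Then no model has a cone of height $n$, so all walks have fewer than $3\cdot2^n$ entries (Lemma~\ref{lem:long}), and the class of models is bounded (Lemma~\ref{lem:short}). Undecidability follows from Theorem~\ref{thm:kari}.

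To obtain a Horn sentence, call a pair of a side and a tile a \emph{label}. Apart from the requirement that each element has exactly one label, the axioms split into clauses of the following form. The premise consists of non-unary atoms, which contain all the variables, and of a condition on the labels of the variables. The conclusion is a non-unary atom, an equality, or false.

Use a unary symbol for each label, and state that these are pairwise disjoint. Replace each non-unary symbol $Q$ by symbols $Q_{\bar s}$, one for each tuple $\bar s$ of labels, with axioms $Q_{\bar s}(\bar x)\to s_i(x_i)$. Replace each clause by its instances, over all assignments of labels that meet its condition. The resulting sentence is Horn. Its models are those of the previous sentence, up to this change of notation and the addition of isolated elements without a label.

(2) We first make the signature independent of the tile system. Keep $S_1,L,R,N$, read $S_0$ as $\neg S_1$, and add a binary symbol $M$. Take the axioms (G1)--(G4) and \eqref{eq:lift}. Require also that $M(x,u)$ holds only if $u$ is the parent of $x$, and that no tuple of $L$, $R$ or $N$ has a repeated entry. Every model expands to a model of $\Gamma$, by setting
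\[
D(a,v,y)\iff\exists x\,.\,N(x,v,y)\wedge S_0(y)\wedge L(x,a).
\]
Indeed, (G5) follows from (G1)--(G4), (G6) from (G4), and (G7) from \eqref{eq:lift}. Hence Lemmas~\ref{lem:long} and \ref{lem:short} still apply.

Choose $d\ge1$ and a surjection from the set of maps $\{0,1\}^d\to\{0,1\}$ onto $T$. The \emph{value} of a cone $h$ of height $d$ is the tile coded by the map that sends $ub\in\{0,1\}^d$ to the truth value of $M(h(ub),h(u))$. Add axioms stating that cones of height $d$ with the same root have the same value, and that the constraints $H,V_0,V_1$ hold between roots of such cones, with values in place of tiles. These axioms are universal, because cones occur only in their premises.

A cone of height $n+d$ now yields a tiling of height $n$. Conversely, the cones of height $d$ in $W_{n+d}$ are the maps $w\mapsto uw$, for $u\in W_n$. Their values depend on pairwise disjoint sets of atoms, so $M$ can be chosen to reproduce any tiling of height $n$. As in (1), the class of models is unbounded iff there are tilings of all heights.

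It remains to use a single ternary symbol $Q$. For pairwise distinct $x,y,z$, we let the atoms
\[
Q(x,x,x),\quad Q(x,x,y),\quad Q(x,y,x),\quad Q(y,x,x),\quad Q(x,y,z)
\]
stand for $S_1(x)$, $L(x,y)$, $R(x,y)$, $M(x,y)$ and $N(x,y,z)$, respectively. This is a bijection between the $Q$-structures and the structures whose non-unary tuples have no repeated entry. It preserves Gaifman graphs and is quantifier-free in both directions.

For the last claim, suppose that $f$ were a computable bound. Then $\Mod(\phi)$ would be bounded iff no model has a square grid minor of side $f(\phi)+2$. This is decidable, by Lemma~\ref{lem:re}.
\end{proof}

\section{Universal Sentences over Binary Signatures}

This section shows that, over binary signatures, unboundedness always has a finite witness. What distinguishes this case is that the Gaifman graph of a substructure is an induced subgraph of the Gaifman graph. Throughout the section, signatures are binary and $k\ge3$.

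\subsection{Long thetas}

\begin{defi}
Consider a graph that consists of two disjoint \emph{hubs}, each a vertex or a triangle, and of three internally disjoint paths from one hub to the other. The interiors of the paths avoid the hubs, the paths end in distinct vertices of a hub that is a triangle, and there are no further edges. Such a graph is a \emph{$k$-theta} if each of its cycles, other than a hub, has more than $k$ vertices. A structure is a $k$-theta if its Gaifman graph is.
\end{defi}

A graph is \emph{$t$-clean} if none of the following is an induced subgraph of it: $K_t$, $K_{t,t}$, a subdivision of the $t\times t$ wall, or the line graph of such a subdivision. A \emph{$b$-block} is a set of at least $b$ vertices, any two of which are joined by $b$ internally disjoint paths. We use two known results.

\begin{thm}[{\cite[Section 6]{ABCHS}}]\label{thm:block}
For all $t$ and $b$, the $t$-clean graphs without a $b$-block have bounded treewidth.
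\end{thm}

The class of $t$-clean graphs has bounded expansion \cite{Dvo18}, so it is uniformly quasi-wide \cite[Chapter 8]{NO12}. Explicitly, this means the following.

\begin{thm}\label{thm:uqw}
For all $t$ and $d$ there are an integer $s$ and a function $\nu$ with the following property. If $G$ is $t$-clean and $X$ is a set of at least $\nu(m)$ vertices of $G$, then there are a set $S$ of at most $s$ vertices, and $m$ vertices of $X\setminus S$ that are at pairwise distance greater than $d$ in $G-S$.
\end{thm}

\begin{lem}\label{lem:theta}
For all $k$ and $t$, the graphs with no $K_{t,t}$ subgraph and no induced $k$-theta have bounded treewidth.
\end{lem}
\begin{proof}
A large wall has an induced $k$-theta whose hubs are vertices and whose paths are long. Hence so does each of its subdivisions, and the line graph of each subdivision has an induced $k$-theta whose hubs are triangles. Therefore the graphs in question are $t'$-clean, for some $t'$. Let $s$ and $\nu$ be given by Theorem~\ref{thm:uqw} for $t'$ and $d=k+1$, and let $b=\nu(2)+\nu(s+3)+s$. By Theorem~\ref{thm:block}, it suffices to find an induced $k$-theta in every $t'$-clean graph $G$ with a $b$-block.

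Theorem~\ref{thm:uqw} gives a set $S$ of at most $s$ vertices, and vertices $x,y$ of the block at distance greater than $k+1$ in $G-S$. There are $\nu(s+3)$ internally disjoint paths from $x$ to $y$ in $G-S$, and we can take them to be induced. Let $G'$ be the subgraph induced by their vertices other than $x$.

Apply Theorem~\ref{thm:uqw} to $G'$ and the set of neighbors of $x$ on these paths. We obtain a set $S'$ of at most $s$ vertices, and $s+3$ of these neighbors at pairwise distance greater than $k+1$ in $G'-S'$. Three of them, say $x_1,x_2,x_3$, lie on paths whose interiors avoid $S'$. Let $F$ be the subgraph induced by the vertices of these three paths other than $x$. It is connected, and the neighbors of $x$ in $F$ are exactly $x_1,x_2,x_3$. A path in $F$ between two of these either lies in $G'-S'$ or passes through $y$. In both cases, its length exceeds $k$.

Let $F'$ be a minimal connected induced subgraph of $F$ that contains $x_1,x_2,x_3$, and let $P$ be an induced path from $x_1$ to $x_2$ in $F'$. If $x_3\in P$, then $F'=P$, and we take $x_3$ as a hub. Otherwise, $F'$ consists of $P$ and a shortest path from $x_3$ to $P$. Only the last vertex $z$ of this path outside $P$ has neighbors on $P$. By minimality, no vertex of $P$ lies strictly between two of these neighbors. So $z$ has either one neighbor on $P$, which we take as a hub, or two consecutive neighbors, which form a hub together with $z$.

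In every case, $F'$ and the second hub $x$ induce a graph of the required shape. Each cycle of it, other than a hub, passes through $x$ and two of the $x_i$. Such a cycle has more than $k$ vertices.
\end{proof}

\subsection{Repetitions and covers}

A universal sentence can limit how often a pattern occurs. The next lemma removes the patterns that are affected.

\begin{lem}\label{lem:frequent}
For each signature and all $k,t$ there is a constant $c$ with the following property. From any structure $A$ with no $K_{t,t}$ subgraph one can delete at most $c$ elements, so that the remaining structure $A'$ contains a copy of each substructure of $k\cdot A'$ with at most $k$ elements.
\end{lem}
\begin{proof}
A \emph{pattern} is the isomorphism type of a connected structure with at most $k$ elements. Let $n$ be large in terms of $k$ and $t$. As long as some pattern occurs in the current structure but does not have $n$ disjoint occurrences, delete a maximal family of its disjoint occurrences. This removes fewer than $kn$ elements, and the pattern never occurs again. There are finitely many patterns, so the total number of deleted elements is bounded. In the final structure $A'$, each pattern that occurs has $n$ disjoint occurrences.

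A substructure of $k\cdot A'$ with at most $k$ elements is a disjoint union of at most $k$ such patterns. For each of its components, fix a family of $n$ disjoint occurrences in $A'$, and pick one of them independently and uniformly at random. The families cover at most $k^2n$ elements, which span $o(n^2)$ edges by the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST}. For two given families, each element and each edge makes at most two pairs of occurrences intersecting or adjacent. So, with probability $1-o(1)$, the chosen occurrences are pairwise disjoint and non-adjacent. They then induce the required copy.
\end{proof}

\begin{lem}\label{lem:cover}
Let $\cC$ be $k$-universal and let $\Theta$ be a $k$-theta with $k\cdot\Theta\in\cC$. For every $4$-regular graph $X$, some member of $\cC$ with $|\Theta|\cdot|V(X)|$ elements has $X$ as a minor.
\end{lem}
\begin{proof}
By Petersen's theorem, $X$ is the union of two edge-disjoint $2$-factors. Orienting their cycles gives permutations $\pi_1,\pi_2$ of $V(X)$. For $i=1,2$, choose an edge $a_ib_i$ on the $i$-th path of $\Theta$.

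We define a covering structure $B$ on $\Theta\times V(X)$. The element $(a,z)$ has the type of $a$. For each $z$, the pair $((a_i,z),(b_i,\pi_i(z)))$ has the type of $(a_i,b_i)$. For every other edge $ab$ of $\Theta$, the pair $((a,z),(b,z))$ has the type of $(a,b)$. No further elements are adjacent. Each set $\Theta\times\{z\}$ is connected, and contracting these sets yields $X$.

Each path or closed walk in the graph of $\Theta$ lifts uniquely to $B$, once its starting point is chosen. A closed walk of length at most $k$ can be reduced to a point by removing backtracks and hub triangles, which lift to closed walks. So it lifts to a closed walk as well.

Let $U\subseteq B$ be connected with $|U|\le k$, and let $u,u'\in U$ have equal or adjacent projections. A path from $u$ to $u'$ in $U$ projects to a walk that is closed, or is closed by one more edge, and the closed walk has length at most $k$. Therefore $u$ and $u'$ are equal or adjacent, respectively, and the projection embeds $U$ into $\Theta$. It follows that each substructure of $B$ with at most $k$ elements embeds into $k\cdot\Theta$. Hence $B\in\cC$.
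\end{proof}

\begin{lem}\label{lem:pump}
Let $\cC$ be $k$-universal, over a signature with $\ell$ symbols. If $k\cdot\Theta\in\cC$ for some $k$-theta $\Theta$, then this holds for one with at most $6+3k(2^{3k\ell}+1)$ elements.
\end{lem}
\begin{proof}
See Appendix~\ref{app:pump}.
\end{proof}

\subsection{The binary treewidth boundedness problem}

\begin{defi}
A \emph{homogeneous biclique of order $n$} is a structure with $2n$ elements $a_1,\ldots,a_n,b_1,\ldots,b_n$, in which each $a_i$ is adjacent to each $b_j$, and the type is constant on each of the sets $\{(a_i,a_j)\mid i<j\}$, $\{(b_i,b_j)\mid i<j\}$ and $\{(a_i,b_j)\mid 1\le i,j\le n\}$.
\end{defi}

\begin{thm}\label{thm:char}
The following are equivalent, for each $k$-universal class $\cC$ over a binary signature:
\begin{enumerate}
\item $\cC$ is unbounded;
\item $\cC$ contains a homogeneous biclique of order $k$, or $k\cdot\Theta$ for some $k$-theta $\Theta$;
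\item there is $\varepsilon>0$ such that, for all large $n$, some member of $\cC$ has at most $n$ elements and treewidth at least $\varepsilon n$.
\end{enumerate}
Moreover, these conditions are decidable.
\end{thm}
\begin{proof}
``$(1)\Rightarrow(2)$'' Suppose that every $K_{t,t}$ is a subgraph of some member of $\cC$. Ramsey's theorem, applied to each side and then to the pairs across, gives a homogeneous biclique of order $k$ in $\cC$. Otherwise, fix $t$ such that no member has a $K_{t,t}$ subgraph, and apply Lemma~\ref{lem:frequent} to a member $A$ of large treewidth. Then $k\cdot A'\in\cC$, and $A'$ still has large treewidth. By Lemma~\ref{lem:theta}, some substructure $\Theta$ of $A'$ is a $k$-theta. Thus $k\cdot\Theta\in\cC$.

``$(2)\Rightarrow(3)$'' A homogeneous biclique of order $k$ extends to one of each order $n\ge k$, with the same three types and the same substructures of size at most $k$. This extension belongs to $\cC$ and has treewidth at least $n$. In the other case, apply Lemma~\ref{lem:cover} to $4$-regular expanders. These exist on every large number of vertices and have linear treewidth \cite{GM09}.

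``$(3)\Rightarrow(1)$'' is immediate. By Lemma~\ref{lem:pump}, condition (2) can be checked by a finite search.
\end{proof}

\begin{thm}\label{thm:complexity}
The treewidth boundedness problem for $\FO_=[\exists^*\forall^*,2]$ is $\coNEXP$-complete. The lower bound holds already for the prefix $\forall\forall\forall$.
\end{thm}
\begin{proof}
To certify unboundedness, guess a pair $(C,\bar c)$ as in Lemma~\ref{lem:constants}. The class $\cC_{C,\bar c}$ has a signature of polynomial size. Guess a witness for condition (2) of Theorem~\ref{thm:char}, which has at most exponential size by Lemma~\ref{lem:pump}. Its membership in $\cC_{C,\bar c}$ is checked in exponential time, by evaluating the matrix of the sentence on all $k$-tuples.

For the lower bound, we use the $\NEXP$-hard problem of tiling the $2^n\times2^n$ torus, with the first $n$ tiles of one row prescribed \cite[Section 6.1]{BGG}. Unary symbols give each element a tile and a position in $\{0,\ldots,4^n-1\}$, written with $2n$ bits and read also as a point of the torus. A universal sentence of polynomial size, with three variables, states that:
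\begin{itemize}
\item equal positions carry equal tiles, neighboring points carry matching tiles, and the prescribed points carry their tiles;
\item if $E(x,y)$, then the position of $y$ is that of $x$ plus one, modulo $4^n$;
\item each element of nonzero position has at most one $E$-successor and at most one $E$-predecessor.
\end{itemize}
Suppose that a tiling exists. Give position $0$ to the vertices of a clique, and replace each edge by a directed path through all nonzero positions. This yields models of arbitrarily large treewidth. Suppose now that no tiling exists. Then each model omits some position. By the last two conditions, a cycle in the Gaifman graph would pass through all positions. So every model is a forest.
\end{proof}

\section{Two-Variable Logic with Counting}

This section applies Theorem~\ref{thm:char} to a logic whose classes of models are not closed under substructures. The logic $\Ctwo$ has two variables, equality and the counting quantifiers $\exists^{\ge c}$, over binary signatures.

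Given a $\Ctwo$ sentence $\phi$, one can compute a normal form \cite{PH05}
\[
\phi^*=\forall x\,\alpha(x)\ \wedge\ \forall x\forall y\,(x\ne y\to\beta(x,y))\ \wedge\ \bigwedge\nolimits_h\forall x\,\exists^{=c_h}y\,(x\ne y\wedge f_h(x,y))
\]
over a larger binary signature, where $\alpha,\beta$ are quantifier-free and the $f_h$ are binary symbols. Let $c=\sum_hc_h$. On universes with more than $c$ elements, the models of $\phi$ are exactly the reducts of the models of $\phi^*$.

Let $a\ne b$ be elements of a model of $\phi^*$. The type of $(a,b)$ is \emph{visible} if it makes $a$ and $b$ adjacent in the reduct. We say that $a$ \emph{sends a message} to $b$ if some $f_h(a,b)$ holds. The pair is \emph{silent}, \emph{one-way} or \emph{two-way} if messages are sent in zero, one or two directions, respectively. The \emph{star type} of $a$ consists of the type of $a$ and the multiset of the types of the pairs $(a,b)$ such that $a$ sends a message to $b$. There are finitely many star types, because each element sends at most $c$ messages.

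\begin{defi}
A set $U$ of star types is \emph{feasible} if, for each $n$, some finite model of $\phi^*$ realizes every member of $U$ at least $n$ times. Let $\cD_U$ be the class of graphs with vertices labeled by members of $U$ and edges labeled by visible types, such that:
\begin{enumerate}
\item each edge label agrees with the types in the labels of its two ends, and satisfies $\beta$ in both directions;
\item no vertex sends more messages of a given type than its star type prescribes.
\end{enumerate}
\end{defi}

We view $\cD_U$ as a universal class over a binary signature, with the underlying graphs as Gaifman graphs.

\begin{lem}\label{lem:c2}
$\Mod(\phi)$ is unbounded iff $\cD_U$ is unbounded for some feasible $U$.
\end{lem}
\begin{proof}
``$\Rightarrow$'' Let $q$ be the number of star types. For each $n$, take a model of $\phi^*$ whose reduct has treewidth at least $(q+1)n$. Delete the elements whose star type is realized fewer than $n$ times, and let $U_n$ be the set of remaining star types. The remaining elements and their visible pairs form a member of $\cD_{U_n}$ of treewidth at least $n$. Some set $U$ equals $U_n$ for infinitely many $n$, and this set is as required.

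``$\Leftarrow$'' Let $U$ be feasible and $X\in\cD_U$. We build a model of $\phi$ whose Gaifman graph contains $X$. Start with a model of $\phi^*$ that realizes each member of $U$ very often. Let $P(a)$ consist of $a$ and the elements that form a two-way pair with $a$. Each such set has at most $c+1$ elements, and each element lies in at most $c+1$ such sets. Hence, for a fixed $a$, there are at most $(c+1)^3$ elements $a'$ such that $P(a)$ meets $P(a')$ or sends a message to it. A random choice therefore gives elements $a_x$, one for each vertex $x$ of $X$ and with the star type that labels $x$, such that the sets $P(a_x)$ are disjoint and all pairs between different sets are silent.

For each edge $xy$ of $X$, with label $\mu$, we change the type of $(a_x,a_y)$ to $\mu$ as follows.
\begin{itemize}
\item If $\mu$ is silent, we simply overwrite the type.
\item If $\mu$ is one-way, say from $x$ to $y$, choose $b$ such that $(a_x,b)$ has type $\mu$. We exchange the types of $(a_x,b)$ and $(a_x,a_y)$. Note that $b$ lies in none of the sets $P(a_z)$.
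\item If $\mu$ is two-way, choose $b\in P(a_x)$ and $b'\in P(a_y)$ such that $(a_x,b)$ and $(b',a_y)$ have type $\mu$. We exchange the types of $(a_x,b)$ and $(a_x,a_y)$, and also those of $(b',a_y)$ and $(b',b)$.
\end{itemize}
By condition (2) on $\cD_U$, distinct edges at a vertex can use distinct partners. Then no pair is modified twice. The new types agree with the types of the elements and satisfy $\beta$ in both directions, and every element keeps its star type. So the result is a model of $\phi^*$, in which all edges of $X$ are visible.
\end{proof}

\begin{thm}\label{thm:c2}
The treewidth boundedness problem for $\Ctwo$ is decidable.
\end{thm}
\begin{proof}
Each star type is definable in $\Ctwo$, so it can be named by a new unary symbol. The vectors of cardinalities of the unary relations, over the finite models of a $\Ctwo$ sentence, form an effectively Presburger definable set \cite{KT15} (see also \cite[Theorem 25]{BLT}). Hence feasibility is decidable. We conclude by Lemma~\ref{lem:c2} and Theorem~\ref{thm:char}.
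\end{proof}

\section{The Classification of Prefix Classes}

This section settles the remaining prefix classes and assembles the results. The first lemma shows that four variables are necessary in Theorem~\ref{thm:undec}.

\begin{lem}\label{lem:three}
The treewidth boundedness problem for $\FO_=[\exists^*\forall\forall\forall,\infty]$ is decidable.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:constants}, it suffices to consider a $3$-universal class $\cC$. For a structure $A$, let $A_2$ keep only the tuples with at most two distinct entries. We view $A_2$ as a binary structure, with one symbol for each relation and pattern of repetitions. The tuples with three distinct entries can be chosen independently on different three-element sets, and those with more distinct entries are unconstrained. Hence $\cC_2=\{A_2\mid A\in\cC\}$ is a computable $3$-universal class. If it is unbounded, which Theorem~\ref{thm:char} decides, then so is $\cC$. Otherwise, Lemma~\ref{lem:re} gives a bound on its treewidth.

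For $B\in\cC_2$, let $\widehat G(B)$ be the graph in which distinct $x,y$ are adjacent if one of the following holds:
\begin{itemize}
\item they are adjacent in $B$;
\item for some third element $z$, the substructure of $B$ on $\{x,y,z\}$ equals $A_2$, for some $A\in\cC$ that has a tuple with three distinct entries;
\item the signature of $\cC$ has arity at least four, and $|B|\ge4$.
\end{itemize}
Then $G(A)\subseteq\widehat G(A_2)$ for all $A\in\cC$. By the independence noted above, each $B\in\cC_2$ equals $A_2$ for some $A\in\cC$ with $G(A)=\widehat G(B)$. So it remains to decide whether the graphs $\widehat G(B)$ have bounded treewidth.

These graphs are the image, under a first order interpretation, of a definable class with a known bound on the treewidth. Hence one can compute a vertex replacement grammar that generates them \cite[Chapter 7]{CE12}. It is decidable whether such a grammar generates graphs of bounded treewidth \cite{Cou95}.
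\end{proof}

\begin{lem}\label{lem:easy}
The treewidth boundedness problem is decidable for $\FO_=[\exists^*\forall\exists^*,\infty]$, $\FO[\exists^*\forall^*,\infty]$ and $\FO[\exists^*\forall\forall\exists^*,\infty]$.
\end{lem}
\begin{proof}
We can assume that the signature has a symbol $Q$ of arity at least two. Let $\phi=\exists\bar x\forall y\exists\bar z\,.\,\psi$, and let $\phi'=\exists\bar x\exists u\forall y\exists\bar z\,.\,\psi\wedge\bigwedge_iu\ne x_i$. If $\phi'$ has no finite model, then the models of $\phi$ have at most $|\bar x|$ elements. Otherwise, take a model $A$ with witnesses $\bar x$ and $u$. Add new elements $u_1,\ldots,u_n$, and copy each tuple that contains $u$, with $u$ replaced by $u_i$. The result is covered by $n+1$ embedded copies of $A$, all of which fix $\bar x$. So it satisfies $\phi$, and it still does after adding the tuples $Q(u_i,u_j,\ldots,u_j)$ for $i\ne j$, which lie in none of the copies. These tuples form a clique. Thus $\Mod(\phi)$ is unbounded iff $\phi'$ has a finite model.

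Now let $\phi$ have no equality. Replacing each element of a model by $n$ indistinguishable copies preserves $\phi$, and turns any tuple of a non-unary relation into a clique or biclique of treewidth at least $n-1$. Thus $\Mod(\phi)$ is unbounded iff $\phi\wedge\exists\bar u\,.\,Q(\bar u)$ has a finite model, for some non-unary $Q$.

In each case, the sentences to be tested belong to the same prefix class as $\phi$. We conclude by Theorem~\ref{thm:classical}.
\end{proof}

\begin{lem}\label{lem:hard}
The treewidth boundedness problem is undecidable for $\FO[\forall\exists\forall,2]$, $\FO[\forall\forall\forall\exists,2]$ and $\FO_=[\forall\forall\exists,2]$.
\end{lem}
\begin{proof}
Let $\phi$ belong to one of these classes, with matrix $\psi$, universal variables $\bar x$ and existential variable $y$. Add a unary symbol $P$ and a binary symbol $E$ to the signature, and replace the matrix by $P(y)\wedge(\bigwedge_iP(x_i)\to\psi)$. The new sentence holds iff $P$ is nonempty and induces a model of $\phi$. It does not constrain $E$ or the elements outside $P$. So its class of models is unbounded if $\phi$ has a finite model, and empty otherwise. We conclude by Theorem~\ref{thm:classical}.
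\end{proof}

We can now prove the classification announced in Table~\ref{tab}. A prefix \emph{contains} a word if the word can be obtained from it by deleting letters.

\begin{thm}\label{thm:main}
Let $\Pi$ be a set of prefixes and $r\in\{1,2,\ldots,\infty\}$.
\begin{enumerate}
\item The treewidth boundedness problem for $\FO_=[\Pi,r]$ is undecidable iff either $r\ge2$ and some prefix in $\Pi$ contains $\forall\exists\forall$ or $\forall\forall\exists$, or $r\ge3$ and some prefix in $\Pi$ contains $\forall\forall\forall\forall$.
\item The treewidth boundedness problem for $\FO[\Pi,r]$ is undecidable iff $r\ge2$ and some prefix in $\Pi$ contains $\forall\exists\forall$ or $\forall\forall\forall\exists$.
\end{enumerate}
\end{thm}
\begin{proof}
Undecidability follows from Theorem~\ref{thm:undec} and Lemma~\ref{lem:hard}, by adding vacuous quantifiers. For the converse, every instance is bounded if $r=1$, so let $r\ge2$. A prefix that does not contain $\forall\exists\forall$ has the form $\exists^a\forall^b\exists^c$.

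(1) If the prefix does not contain $\forall\forall\exists$, then $b\le1$ or $c=0$. The case $b\le1$ is covered by Lemma~\ref{lem:easy}. The case $c=0$ is covered by Theorem~\ref{thm:complexity} if $r=2$, and by Lemma~\ref{lem:three} if $r\ge3$, since then $b\le3$.

(2) If the prefix does not contain $\forall\forall\forall\exists$, then $b\le2$ or $c=0$. Both cases are covered by Lemma~\ref{lem:easy}.
\end{proof}

\section{Conclusions}

We have classified the treewidth boundedness problem for relational first order logic by prefix, arity and equality, and decided it for two-variable logic with counting. For these prefix classes, the problem is decidable exactly when finite satisfiability is, with one exception: four universal quantifiers, equality and ternary relations make it undecidable. For binary structures, finitely many forbidden substructures leave only two possibilities, bounded or linear treewidth, and one can decide between them.

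Our reduction uses ordered tuples, as well as axioms that force tuples to be present. We leave open whether the problem is decidable for uniform hypergraphs, or for universal classes that are also closed under the deletion of tuples. We have not considered function symbols, nor the exact complexity of the problem in Theorem~\ref{thm:c2} and Lemma~\ref{lem:three}.

\appendix

\section{Proof of Lemma~\ref{lem:re}}\label{app:re}

Let $r$ be the arity of the signature. By the grid theorem \cite{RS86}, we can compute $w$ such that every graph of treewidth greater than $w$ has $2r$ disjoint subgraphs of maximum degree three, each with a $g\times g$ grid minor. These are obtained as disjoint subwalls of a large wall.

Let $A$ be a smallest member of $\cC$ with a $g\times g$ grid minor, and suppose that $\tw(A)>w$. One of the $2r$ subgraphs has at most $|A|/(2r)$ vertices, hence at most $3|A|/(4r)$ edges. For each of these edges, choose a tuple of $A$ that contains both ends. The entries of the chosen tuples induce a member of $\cC$ with at most $3|A|/4$ elements, which still has the grid minor. This contradicts the choice of $A$.

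It therefore suffices to search among the structures of treewidth at most $w$. Membership in $\cC$ and the presence of a given minor are both expressible in $\MSO$, and $\MSO$ satisfiability over these structures is decidable \cite{Cou90,CE12}. Finally, by the grid theorem, $\cC$ is bounded iff its members exclude some grid, and a bound can be computed from the size of that grid. \qed

\section{Proof of Lemma~\ref{lem:pump}}\label{app:pump}

Let $\Theta$ be a smallest $k$-theta with $k\cdot\Theta\in\cC$. A sequence of $k$ consecutive interior vertices of one of its paths has one of at most $2^{3k\ell}$ types. If the bound fails, some path has at least $k(2^{3k\ell}+1)$ interior vertices. It then contains two disjoint such sequences $p_1,\ldots,p_k$ and $p'_1,\ldots,p'_k$ of the same type, in this order. Let $z$ be the vertex after $p'_k$. Delete the vertices after $p_k$, up to and including $p'_k$, and give $(p_k,z)$ the type of $(p'_k,z)$. The result $\Theta'$ is a smaller $k$-theta, because the modified path keeps at least $k$ interior vertices.

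Let $U\subseteq\Theta'$ be connected with $|U|\le k$. If $U$ does not contain both $p_k$ and $z$, then it induces the same structure in $\Theta$. Otherwise, the edge $p_kz$ is a bridge of $U$, and the part of $U$ on the side of $p_k$ is $\{p_j,\ldots,p_k\}$, for some $j\ge2$. Replacing these vertices by $p'_j,\ldots,p'_k$ embeds $U$ into $\Theta$. Hence each substructure of $k\cdot\Theta'$ with at most $k$ elements embeds into $k\cdot\Theta$. So $k\cdot\Theta'\in\cC$, contrary to the choice of $\Theta$. \qed

\end{document}
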